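\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nn}{\nonumber}
\newcommand{\half}{{\textstyle \frac{1}{2}}}
\newcommand{\third}{{\textstyle \frac{1}{3}}}
\newcommand{\dt}{\! \cdot \!}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Kf}{\mathcal{K}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{center}

{\bf\large THE SPECIALITY INDEX OF STATIONARY VACUUM FIELDS} \\
{\bf\large AND THE UNIQUENESS OF THE KERR SOLUTION} \\

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\vspace{0.4cm}

\begin{abstract}
The Kerr solution is known to be the only stationary, asymptotically flat
vacuum field of type~D.  We show that type~D can be replaced by a single
real relation, of any form, on the ratios of the Weyl eigenvalues, and
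that the only further solutions this admits are the static ones.  For a
stationary, asymptotically flat vacuum spacetime of non-zero mass, the
speciality index is identically one (Kerr), or is real (static), or has
functionally independent real and imaginary parts.  Neither axisymmetry
nor a horizon is assumed.  In particular, Kerr is the only non-static
field of this kind whose principal null directions fail to span
spacetime on an open set.  The proof continues the solution through
spatial infinity, where it reappears with its mass reversed, and compares
the two sides.
\end{abstract}

\end{center}

\section{Introduction}

The vacuum field outside a rotating body has infinitely many free
multipole moments, yet a simple algebraic condition on the curvature is
enough to fix all of them in terms of the mass and spin.  Doran and
Lasenby~\cite{DL} showed by direct integration that a stationary,
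axisymmetric, asymptotically flat vacuum field of type~D is the Kerr
solution, and Wu and Bai~\cite{WB} reached the same conclusion by an
expansion at null infinity.  Unlike the black hole uniqueness theorems,
including their recent extensions~\cite{HKWX,HLLZ}, results of this kind
need no horizon.  In this paper we ask how far the algebraic condition
can be weakened.

Much is known already.  The type~D vacuum solutions have all been
found~\cite{Kin}, and Kerr can be picked out among them without assuming
any symmetry~\cite{FS,BVK}.  Simon~\cite{Sim} and Mars~\cite{Mars99}
characterised it by the vanishing of a tensor built from the curvature
and the stationary Killing vector.  Mars~\cite{Mars00} then showed that
it suffices for the Killing form to be an eigenvector of the Weyl tensor.
This alignment, like type~D, amounts to four real conditions at each
point, and algebraic speciality amounts to two.  We will need only one,
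and its form need not be specified.

The ratios of the Weyl eigenvalues, or equivalently the cross-ratio of
the four principal null directions, are encoded in one complex scalar.
This is the speciality index~\cite{BC}
\begin{equation}
\Sx = 27 J^2 / I^3 ,
\end{equation}
where $I$ and $J$ are the usual quadratic and cubic Weyl invariants.  It
equals $1$ in types II and~D.  Our result is the following theorem.

\begin{quote}
\textit{Let $(\mathcal{M},g)$ be a connected, oriented vacuum spacetime
with a timelike Killing vector $K$, containing an asymptotically flat end
of mass $M\neq0$.  Then $\Sx$ is defined on a dense open set, and exactly
one of the following holds.}

(i) \textit{The spacetime is locally isometric to Kerr, and $\Sx\equiv1$.}

(ii) \textit{$K$ is hypersurface orthogonal, the spacetime is not locally
Schwarzschild, and $\Sx$ is real and non-constant.}

(iii) \textit{$d(\re\Sx)\wedge d(\im\Sx)\neq0$ on a dense open set.}
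\end{quote}

So if the values taken by $\Sx$ on some open region lie on a curve,
however it is chosen, the field is static or Kerr.  The type~D theorem is
the case where the values reduce to the point $\Sx=1$.  The real interval
$0\leq\Sx<1$ corresponds to type~I tensors whose principal null
directions are linearly dependent.  These were studied by
Tr\"umper~\cite{Tru}, by McIntosh and Arianrhod~\cite{MA}, and by Bini,
Geralico and Jantzen~\cite{BGJ}.  Static type~I fields are known to
belong to this class, and the theorem supplies the converse for isolated
stationary systems.  We know of no earlier uniqueness theorem under this
hypothesis, or under the more general one.

Several of our tools are borrowed.  We rely on the analyticity theorem of
Beig and Simon~\cite{BS81} and Kundu~\cite{Kun}.  Our splitting of the
Weyl tensor is a form of the one behind Mars's law for Ehlers
transformations~\cite{Mars01}.  The order-by-order comparison with Kerr
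follows the idea of Wu and Bai, and we claim no novelty for the case
$\Sx\equiv1$, which it settles alone.  The blow-up of spatial infinity
and the use of its complex null cone are familiar from the work of
Friedrich~\cite{Fri}.  The new step is to show that any relation obeyed
by $\Sx$ must also be obeyed by the solution of opposite mass, and that
the two demands conflict.

We begin with the field equations and an expression for $\Sx$ in terms of
the Ernst potential.  We then describe the structure at infinity and find
the leading departure of $\Sx$ from $1$.  After some algebra of spherical
harmonics we compare the solutions of opposite mass, and check the
resulting formula on the Curzon solution.  The proof is then completed,
and we close with some consequences.

We set $G=c=1$, so that both letters are free for other uses, and take
the signature to be $(1,-1,-1,-1)$.  Dot products of complex tensors are
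bilinear, with no conjugation.  The symbol $\TF$ denotes the trace-free
part.

\section{Field equations for stationary systems}

By an asymptotically flat end we mean a region with coordinates $(t,x)$,
$|x|$ large, in which $K=\partial_t$ and the metric differs from that of
Minkowski space by terms of order $1/|x|$, with the corresponding
fall-off of derivatives.  There we write
\begin{equation}
ds^2 = f(dt+\beta_i\,dx^i)^2 - f^{-1}\gamma_{ij}\,dx^i dx^j .
\end{equation}
With $\psi$ the twist potential, chosen to vanish at infinity, we define
\begin{equation}
\Er = f+i\psi, \qquad \xi = \frac{1-\Er}{1+\Er}.
\end{equation}
If $D$ is the connection of $\gamma$, the vacuum equations
are~\cite{ES}
\begin{align}
(1-|\xi|^2)\,D\dt D\xi &= -2\bar\xi\, D\xi\dt D\xi, \label{ernst}\\
(1-|\xi|^2)^2\,\mathrm{Ric}_{ij} &= 2\re(\partial_i\xi\,\partial_j\bar\xi).
\label{ricci}
\end{align}
The field is static when $\xi$ is real.  The Kerr solution is
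\begin{equation}
\xi = \frac{M}{\varrho-ia\cos\theta}, \qquad
\gamma = (\Delta-a^2\sin^2\!\theta)\Bigl(\frac{d\varrho^2}{\Delta}
+d\theta^2\Bigr)+\Delta\sin^2\!\theta\,d\phi^2,
\label{kerr}
\end{equation}
where $\Delta=\varrho^2+a^2-M^2$ and $\varrho+M$ is the Boyer--Lindquist
radius.  We allow all values of $a$.

Since $K$ is timelike, $g$ and $K$ are real analytic in a suitable
atlas~\cite{MzH}.  A polynomial identity between $K$, the curvature and
their derivatives therefore holds on all of $\mathcal{M}$ once it holds
on an open subset.  This applies to the vanishing of the twist and, after
clearing denominators, to the equations $d\Sx=0$ and
$d\Sx\wedge d\bar\Sx=0$.  It is therefore enough to work near infinity.

\section{The Weyl tensor and the speciality index}

The electric and magnetic parts of the Weyl tensor relative to $K$
combine into a complex, symmetric, trace-free tensor $Q_{ij}$.  Its
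eigenvalues are the Weyl eigenvalues, and
\begin{equation}
\Sx = \Sx(Q) = 6\,(\tr Q^3)^2/(\tr Q^2)^3 .
\label{SofQ}
\end{equation}
Only the direction of $Q$ matters here, so we can discard scalar factors.

The Killing identity gives $Q$ in terms of $\Er$ in a standard
way~\cite{Mars01,BJM}.  The self-dual Killing form $\mathcal{F}$ and the
self-dual Weyl tensor $\mathcal{C}$ satisfy
$\nabla_\mu\mathcal{F}_{\alpha\beta}=K^\nu\mathcal{C}_{\nu\mu\alpha\beta}$,
and $d\Er$ is a constant multiple of $K\dt\mathcal{F}$.  Differentiating
the latter and projecting orthogonally to $K$ gives
\begin{equation}
Q_{ij} \propto \TF\Bigl[\hat D_i\hat D_j\Er
-\frac{\re(\partial_i\Er\,\partial_j\bar\Er)}{2f}\Bigr]
= \TF\Bigl[D_iD_j\Er+\frac{\partial_i\Er\,\partial_j\Er}{2f}\Bigr],
\end{equation}
where $\hat D$ is the connection of $\gamma/f$.  Substituting
$\Er=(1-\xi)/(1+\xi)$ and $f=(1-|\xi|^2)/|1+\xi|^2$, we obtain
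\begin{equation}
Q_{ij} \propto \TF\Bigl[D_iD_j\xi-\Bigl(\frac{3}{1+\xi}
+\frac{\bar\xi}{1-|\xi|^2}\Bigr)\partial_i\xi\,\partial_j\xi\Bigr].
\label{Qxi}
\end{equation}
Near infinity $\xi$ and $D\xi\dt D\xi$ are non-zero, as we see below, and
we can define
\begin{align}
N_{ij} &= \frac{\partial_i\xi\,\partial_j\xi}{D\xi\dt D\xi}
-\third\gamma_{ij}, \nn\\
P_{ij} &= -\frac{\xi^4}{6\,D\xi\dt D\xi}\TF\bigl[D_iD_j\,\xi^{-2}\bigr]
-\frac{|\xi|^2}{3(1-|\xi|^2)}N_{ij}.
\label{defP}
\end{align}
Multiplying the right-hand side of~(\ref{Qxi}) by
$\xi(1+\xi)/(3\,D\xi\dt D\xi)$ then gives
\begin{equation}
Q \propto N+(1+\xi)P .
\label{split}
\end{equation}
Both $N$ and $P$ are unchanged if $\xi$ is multiplied by a constant phase.

The tensor $P$ is a multiple of the Mars--Simon tensor, and it vanishes
for Kerr~\cite{Sim,Mars99}.  Conversely, if $P=0$ near infinity then
$\mathcal{F}$ is an eigenvector of $\mathcal{C}$ there, and hence
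everywhere.  Theorem~2 of~\cite{Mars00} states that a vacuum spacetime
with this property, and with a stationary asymptotically flat end of
non-zero Komar mass, is locally isometric to Kerr.  So $P\equiv0$
characterises case~(i).

We next expand in powers of $P$, writing
\begin{equation}
W(\tau) = 1-\Sx(N+\tau P) = \sum_m \tau^m w_m, \qquad
w = 1-\Sx = W(1+\xi).
\label{defW}
\end{equation}
Each $w_m$ is a polynomial with real coefficients in the entries of $N$
and $P$, homogeneous of degree $m$ in $P$.  Let $\nu$ be the complex unit
vector along $D\xi$.  We split $P$ into the scalar $p=P(\nu,\nu)$, the
part $v$ of $P(\nu,\cdot)$ orthogonal to $\nu$, and the trace-free part
$\Pi$ of its restriction to $\nu^\perp$.  With $\lambda=\frac23+p$ we have
\begin{align}
\tr(N+P)^2 &= \tfrac32\lambda^2+2\,v\dt v+\Pi\dt\Pi, \nn\\
\tr(N+P)^3 &= \tfrac34\lambda^3+\tfrac32\lambda(v\dt v-\Pi\dt\Pi)+3\,\Pi(v,v).
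\end{align}
It follows that
$\Sx(N+P)=1-6\,\Pi\dt\Pi/\lambda^2+8\,\Pi(v,v)/\lambda^3$ up to terms of
fourth order.  Hence $w_0=w_1=0$, and
\begin{equation}
w_2=\tfrac{27}{2}\,\Pi\dt\Pi, \qquad
w_3=-\tfrac{27}{2}\bigl(3p\,\Pi\dt\Pi+2\,\Pi(v,v)\bigr).
\label{w23}
\end{equation}

\section{The structure at infinity}

An asymptotically flat end with $M\neq0$ can be completed by adding a
single point $\Lambda$ to the space of orbits~\cite{BS80,KOM}.  We use
the following theorem~\cite{BS81,Kun}, a convenient statement of which is
Theorem~2.1 of~\cite{Dain}.  Set
\begin{equation}
\Omega=\frac{|\xi|^2}{M^2(1-|\xi|^2)} .
\end{equation}
Then there is a chart about $\Lambda$ in which $\Omega$, the metric
$\tilde\gamma=\Omega^2\gamma$ and the rescaled Hansen potential
$\Omega^{-1/2}\xi/(1-|\xi|^2)$ are real analytic.  At $\Lambda$ the last
of these equals $M$, while $\Omega=0$, $d\Omega=0$ and the Hessian of
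$\Omega$ is $2\tilde\gamma$.  Since $|\xi|^2=M^2\Omega/(1+M^2\Omega)$,
the function $\Omega^{-1/2}\xi$ is analytic as well.

We take normal coordinates $X$ for $\tilde\gamma$ at $\Lambda$ and write
\begin{equation}
X=Rn, \qquad x=n/R, \qquad r=1/R,
\end{equation}
with $n$ a unit vector.  From now on all components refer to the
coordinates $x$.  The symbol $O(R^k)$ denotes $R^k$ times a smooth
function of $(R,n)$ up to $R=0$.  If $\nabla$ is the derivative on the
unit sphere, then
\begin{equation}
\partial_i = R(\nabla_i-n_iR\,\partial_R),
\label{partial}
\end{equation}
so each derivative raises the order by one.  We have
\begin{equation}
\gamma_{ij}=(R^2/\Omega)^2(\delta_{ik}-2n_in_k)(\delta_{jl}-2n_jn_l)
\tilde\gamma_{kl}, \qquad
\xi=R\,(\Omega/R^2)^{1/2}\,(\Omega^{-1/2}\xi).
\label{blowup}
\end{equation}
Now $\tilde\gamma_{kl}=\delta_{kl}+O(R^2)$ and
$\Omega/R^2=1+Rc(n)+O(R^2)$, where $c$ is a cubic form.  The scalar
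curvature of $\gamma$ is then $4R^3\nabla^2c+O(R^4)$, and
equation~(\ref{ricci}) makes $c$ constant.  Being odd, it vanishes.  Thus
\begin{equation}
\gamma_{ij}=\delta_{ij}+O(R^2), \qquad
\xi=MR+M(x_0+ia)\dt n\,R^2+O(R^3),
\label{normal}
\end{equation}
for two real vectors $x_0$ and $a$.  These give the centre of mass and
the specific angular momentum.

The expressions~(\ref{blowup}) also make sense for $R<0$.  We call a
function \textit{regular} if it is analytic in $(R,n)$ near the sphere
$R=0$, and its Taylor coefficients in $R$ are polynomials in $n$.  We
call it \textit{even} or \textit{odd} according to its behaviour under
\begin{equation}
\iota:(R,n)\mapsto(-R,-n).
\end{equation}
This map fixes $X$ and $x$.  By~(\ref{blowup}), $\gamma_{ij}$ is regular
and even, while $\xi$ is regular and odd.  The
operators~(\ref{partial}) preserve regularity and parity, and
$D\xi\dt D\xi=M^2R^4(1+O(R))$.  It follows from~(\ref{defP}) that $N$,
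$P$ and all of the $w_m$ are regular and even.  We also see
from~(\ref{normal}) that $\TF[DD\,\xi^{-2}]$ and $P$ are $O(R^2)$.  In
particular $I\neq0$ near infinity, and so on a dense open subset of
$\mathcal{M}$.

\section{Comparison with the Kerr solution}
\label{S-comp}

Suppose first that two solutions of the form~(\ref{normal}) satisfy
\begin{equation}
\gamma-\gamma'=O(R^{j+1}), \qquad
\xi-\xi'=MR^{j+1}Y(n)+O(R^{j+2}), \qquad j\geq2 .
\label{close}
\end{equation}
The leading term in the difference of their equations~(\ref{ernst}) says
that $r^{-j-1}Y$ obeys the flat Laplace equation.  So $Y$ is a spherical
harmonic of degree $j$.  The leading term of $\xi^{-2}-\xi'^{-2}$ is
$-2M^{-2}r^{2-j}Y$, and every other change in~(\ref{defP}) is
$O(R^{j+1})$.  Therefore
\begin{equation}
P_{ij}-P'_{ij}=\third\TF\bigl[\partial_i\partial_j(r^{2-j}Y)\bigr]+O(R^{j+1}).
\label{diffP}
\end{equation}
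Let $H[Y]=\TF[\nabla\nabla Y]$ be the trace-free Hessian on the unit
sphere.  In polar components, the radial, mixed and trace-free tangential
parts of the leading term in~(\ref{diffP}) are
\begin{equation}
\third j(j-1)R^jY, \qquad -\third(j-1)R^j\nabla Y, \qquad \third R^jH[Y].
\label{comps}
\end{equation}

Now take $(\gamma',\xi')$ to be the Kerr solution~(\ref{kerr}) with mass
$M$ and spin vector $a$, centred at $x_0$.  Then
\begin{equation}
\gamma-\gamma'=O(R^k), \qquad \xi-\xi'=O(R^{k+1})
\label{induct}
\end{equation}
holds with $k=2$.  Suppose that it holds for some $k\geq2$, and let $h$
be the part of $\gamma-\gamma'$ homogeneous of degree $-k$ in $x$.
By~(\ref{ricci}) the two Ricci tensors differ by $O(R^{k+4})$, so the
flat linearised Ricci tensor of $h$ vanishes.  In three dimensions its
linearised Riemann tensor then vanishes too.  As
$\mathbb{R}^3\setminus\{0\}$ is simply connected,
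$h_{ij}=\partial_iV_j+\partial_jV_i$ for some $V$.  The field
$(x\dt\partial+k-1)V$ is a Euclidean Killing vector.  Since $k\geq2$, we
can remove it by adding a Killing vector to $V$, which makes $V$
homogeneous of degree $1-k$.

We pull the Kerr solution back by $x\mapsto x+V$, leaving our own
solution alone.  This gives~(\ref{close}) with $j=k$.  If $Y=0$ we have
recovered~(\ref{induct}) with $k+1$ in place of $k$, and we repeat the
step.  If the process never stops, then~(\ref{diffP}) and $P'=0$ show
that $P$ vanishes to all orders.  By analyticity $P\equiv0$, and we are
in case~(i).

For any other solution the process stops at some $l\geq2$, with a
non-zero complex harmonic $Y$ of degree $l$.  This is the first multipole
to differ from its Kerr value.  We define
\begin{equation}
G[Y]=H[Y]\dt H[Y], \qquad T[Y]=H[Y](\nabla Y,\nabla Y).
\end{equation}
Since $\nu=\pm n+O(R)$, equations~(\ref{w23}) and~(\ref{comps}) give
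\begin{align}
w_2&=\tfrac32R^{2l}\,G[Y]+O(R^{2l+1}), \nn\\
w_3&=-R^{3l}\bigl(\tfrac32l(l-1)\,Y\,G[Y]+(l-1)^2\,T[Y]\bigr)+O(R^{3l+1}),
\label{lead}
\end{align}
and in general $w_m=O(R^{ml})$.

\section{Spherical harmonics and the null cone}
\label{S-harm}

We need three algebraic facts.  All of them come from working modulo
$q=X\dt X$, that is, on the complex null cone.  We identify a spherical
harmonic with its homogeneous harmonic polynomial, and in this section
$\partial$ is the flat derivative in $X$.

A non-zero polynomial $u$ on the sphere is a finite sum of harmonics.
Let $\deg u$ be the highest degree present, and call the corresponding
harmonic, taken modulo $q$, the \textit{top part} of $u$.  No non-zero
harmonic polynomial is divisible by $q$, and $q$ is irreducible.  So
degrees add and top parts multiply.  The polynomials on the sphere thus
form an integral domain, and we write $\Kf$ for its field of fractions.

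If $A$ is a harmonic of degree $l$, then on the unit sphere $H[A]$ is the
tangential part of $\partial\partial A$ plus $\half l(l-1)A$ times the
metric.  Let $B$ be a second harmonic, of degree $j$.  Using Euler's
relation, and inserting powers of $q$ to restore homogeneity, we find
\begin{align}
H[A]\dt H[B]&=\half l(l-1)j(j-1)AB-2(l-1)(j-1)\,q\,\partial A\dt\partial B
+q^2\,\partial\partial A\dt\partial\partial B, \label{HH}\\
T[A]&=\half l^3(l-1)A^3-\tfrac32l(l-1)\,qA\,\partial A\dt\partial A
+q^2\,\partial\partial A(\partial A,\partial A). \label{TT}
\end{align}

The first fact can be read off from~(\ref{HH}).

\begin{quote}
(a) \textit{If $A,B\neq0$ and $l,j\geq2$, then $H[A]\dt H[B]$ is non-zero
and has degree $l+j$.  Its top part is a positive multiple of $AB$.}
\end{quote}

This already shows, by~(\ref{lead}), that $\Sx$ is non-constant for every
solution other than Kerr.  For the other two facts we fix a real harmonic
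$A\neq0$ of degree $l\geq2$ and write $G=G[A]$, $T=T[A]$.

\begin{quote}
(b) \textit{If $p\in\Kf$ and $p^{2l}=G^m$, then $p(-n)=(-1)^mp(n)$.}
\end{quote}

To see this, note that $G(-n)=G(n)$, so $p(-n)=\zeta p(n)$ for a constant
$\zeta$.  Write $p=u_1/u_2$.  The top parts in
$u_1(-n)u_2(n)=\zeta u_1(n)u_2(-n)$ give
$\zeta=(-1)^{\deg u_1-\deg u_2}$.  Since $\deg G=2l$, the degrees in
$u_1^{2l}=G^mu_2^{2l}$ give $\deg u_1-\deg u_2=m$, as required.

\begin{quote}
(c) \textit{Let $\alpha=\half l(l-1)-1$.  There is no constant $c$ for
which}
\begin{equation}
\bigl(\alpha AG+\third(l-1)^2\,T\bigr)^2=c^2G^3 .
\label{noid}
\end{equation}
\end{quote}

Both sides are homogeneous of degree $6l$, so we may treat~(\ref{noid})
as an identity in $X$.  Put $C=\half l^2(l-1)^2$, $b=\third l(l-1)$ and
$u=q\,\partial A\dt\partial A/l^2$.  Modulo $q^2$,
equations~(\ref{HH}) and~(\ref{TT}) read
\begin{equation}
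G\equiv C(A^2-4u), \qquad \third(l-1)^2\,T\equiv CbA(A^2-3u),
\end{equation}
and~(\ref{noid}) becomes
\begin{equation}
A^4\bigl((\alpha+b)^2A^2-2(\alpha+b)(4\alpha+3b)u\bigr)
\equiv c^2CA^4(A^2-12u).
\end{equation}
Reducing modulo $q$ fixes $c^2C=(\alpha+b)^2$.  What remains is
\begin{equation}
2(\alpha+b)(2\alpha+3b)A^4u\equiv0 \pmod{q^2}.
\end{equation}
As $\alpha\geq0$ and $b>0$, this requires $\partial A\dt\partial A$ to
vanish on the null cone.

That cannot happen for real $A$.  Parameterise the generators of the cone
by $e(s)=(1-s^2,\,i(1+s^2),\,2s)$, and set $y(s)=A(e(s))$.  The inverse
Euclidean metric is $\frac14(e'\otimes e'-e\otimes e''-e''\otimes e)$, so
Laplace's equation gives
$\partial\partial A(e',e')=2(l-1)\,e''\dt\partial A$.  Hence
$y''=(2l-1)\,e''\dt\partial A$, and along $e(s)$ we have
\begin{equation}
4\,\partial A\dt\partial A=y'^2-\frac{2l}{2l-1}\,yy''.
\label{hess}
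\end{equation}
At a zero of $y$ of multiplicity $m$, the leading coefficient
of~(\ref{hess}) is a non-zero multiple of $m(2l-m)$.  Now $A$ has $2l$
zeros on the projective conic $q=0$, counted with multiplicity.  Complex
conjugation pairs them off, because $A$ is real and the conic has no real
points.  So every zero has $m\leq l$, and at least one lies at finite
$s$.  The expression~(\ref{hess}) is therefore not identically zero,
which proves~(c).

\section{Conjugate solutions}

If $(\gamma,\xi)$ solves the field equations then so does
$(\gamma,-\xi)$.  This conjugate solution has Ernst potential $1/\Er$ and
mass $-M$.  Since $\gamma$ is even and $\xi$ is odd, it is precisely what
we find on continuing the original solution to $R<0$.  The tensors $N$
and $P$ are common to the two, so that
\begin{equation}
w=W(1+\xi), \qquad w\circ\iota=W(1-\xi).
\end{equation}

For a solution other than Kerr, and where $G[Y]\neq0$, we define
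\begin{equation}
L_\pm=\log\frac{W(1\pm\xi)}{\frac32R^{2l}G[Y]},
\end{equation}
with the branch that vanishes at $R=0$.  The Taylor coefficients of
$L_\pm$ in $R$ lie in $\Kf$, and $\iota$ interchanges the two series.
From~(\ref{defW}),
\begin{equation}
L_\pm=2\log(1\pm\xi)+\log\frac{w_2}{\frac32R^{2l}G[Y]}
+\log\Bigl(1+\sum_{m\geq3}(1\pm\xi)^{m-2}\,\frac{w_m}{w_2}\Bigr).
\label{Lpm}
\end{equation}
The middle term depends on all of the higher multipoles, but it cancels
in the difference.  Using~(\ref{lead}) we are left with
\begin{equation}
L_+-L_-=4\artanh\xi-4MR^{l+1}\kappa[Y]+O(R^{l+2}),
\label{odd}
\end{equation}
where
\begin{equation}
\kappa[Y]=\half l(l-1)Y+\third(l-1)^2\,\frac{T[Y]}{G[Y]}.
\end{equation}
Note that $\kappa$ is homogeneous of degree one in $Y$.

\section{The Curzon solution}

The coefficients in~(\ref{odd}) matter in the proof, so we pause to test
them on an exact solution.  In Weyl's polar coordinates, with $u=M/r$ and
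$s=\sin\theta$, the Curzon solution has $\xi=\tanh u$ and
\begin{equation}
\gamma=e^{-u^2s^2}(dr^2+r^2d\theta^2)+r^2s^2d\phi^2 .
\end{equation}
In the orthonormal polar frame,
\begin{equation}
Q\propto\begin{pmatrix}
-2(1-u)-u^2s^2 & u^2s\cos\theta & 0\\
u^2s\cos\theta & 1-u+u^2s^2 & 0\\
0&0&1-u
\end{pmatrix}.
\end{equation}
Comparison with~(\ref{comps}) gives $l=2$ and
$Y=-\frac16M^2(3\cos^2\!\theta-1)$, and hence
$\kappa[Y]=-\frac16M^2(4-5s^2)$.  Expanding the eigenvalues of $Q$
directly, we find
\begin{equation}
w=\tfrac34u^4s^4\Bigl(1+u+\bigl(\tfrac43-\tfrac56s^2\bigr)u^2
+\tfrac53(1-s^2)u^3+O(u^4)\Bigr)^2 .
\end{equation}
Conjugation reverses the sign of $u$, so
\begin{equation}
L_+-L_-=4u+\tfrac23(4-5s^2)u^3+O(u^5),
\end{equation}
in agreement with~(\ref{odd}).

\section{Power series for the relation}
\label{S-rel}

We now assume that the solution is not Kerr and that case~(iii) fails.
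Then
\begin{equation}
dw\wedge d\bar w=0
\label{hyp}
\end{equation}
on an open set, and hence everywhere.

At leading order in $R$, equation~(\ref{hyp}) says that $G[Y]$ has
locally constant phase.  So $G[\bar Y]$ is a constant multiple of $G[Y]$.
By~(a), $\bar Y^2$ is then a constant multiple of $Y^2$ modulo $q$.  It
follows that $\bar Y$ is a multiple of $Y$ modulo $q$, and hence exactly,
as both are harmonic.  We can therefore write
\begin{equation}
Y=e^{i\sigma}A,
\end{equation}
with $\sigma$ a real constant and $A$ a real harmonic.  As before we put
$G=G[A]\geq0$.

Choose a small disc $U$ on the sphere in which $G>0$, and there define
\begin{equation}
z_\pm=R\,G^{1/2l}\exp\Bigl(\frac{\re L_\pm}{2l}\Bigr), \qquad
\chi_\pm=\im L_\pm .
\end{equation}
Then $w=\frac32e^{2i\sigma}z_+^{2l}e^{i\chi_+}$, and~(\ref{hyp}) becomes
$dz_+\wedge d\chi_+=0$.  Near $R=0$ we can use $(z_+,n)$ as coordinates,
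so
\begin{equation}
\chi_+=F(z_+), \qquad F(z)=\sum_{m\geq1}c_mz^m,
\label{relp}
\end{equation}
for a real analytic function $F$.

The key point is that the conjugate solution obeys the same relation,
\begin{equation}
\chi_-=F(z_-) \quad\text{on } U.
\label{relm}
\end{equation}
This needs proof, because $\iota$ carries $U$ to the antipodal disc, and
the two may be separated by zeros of $G$.  We first show that whenever
$c_m\neq0$, the function $G^{m/2l}$ agrees on $U$ with an element $p_m$
of $\Kf$.  If this is known for all smaller indices, then
$\chi_+-\sum_{m'<m}c_{m'}z_+^{m'}$ has its Taylor coefficients in $\Kf$.
Its coefficient of $R^m$ is $c_mG^{m/2l}$, so the claim follows by
induction.  A rational function which vanishes on $U$ is zero.  Hence
$p_m^{2l}=G^m$ in $\Kf$, and~(\ref{relp}) becomes an identity
\begin{equation}
\im L_+=\sum_{c_m\neq0}c_mR^mp_m\exp\Bigl(\frac{m\re L_+}{2l}\Bigr)
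\end{equation}
in the ring $\Kf[[R]]$ of formal power series.  The map $\iota$ is an
automorphism of this ring and commutes with complex conjugation.  It
sends $L_+$ to $L_-$, and by~(b) it fixes each $R^mp_m$.  Applying
$\iota$ and restricting to $U$ proves~(\ref{relm}).

We now subtract~(\ref{relm}) from~(\ref{relp}).  Equation~(\ref{odd})
gives $\re(L_+-L_-)=4MR+O(R^2)$, so that
$z_+-z_-=(2M/l)G^{1/2l}R^2+O(R^3)$.  If $c_k$ is the first non-zero
coefficient of $F$, we arrive at
\begin{equation}
\im(L_+-L_-)=F(z_+)-F(z_-)
=\frac{2kM}{l}\,c_k\,G^{k/2l}R^{k+1}+O(R^{k+2}).
\label{master}
\end{equation}
If $F\equiv0$, the right-hand side is zero.

\section{The uniqueness theorem}

It remains to show that~(\ref{odd}) and~(\ref{master}) force $\xi$ to be
real.  We remove in turn the angular momentum, the phase $\sigma$, and
the higher current multipoles.

Suppose that $a\neq0$.  Since $l\geq2$, equations~(\ref{normal})
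and~(\ref{odd}) give
\begin{equation}
\im(L_+-L_-)=4M\,a\dt n\,R^2+O(R^3).
\end{equation}
So $k=1$ in~(\ref{master}), and $G$ is a non-zero multiple of
$(a\dt n)^{2l}$, first on $U$ and then on the whole sphere.  Taking top
parts shows that $A$ is a multiple of the harmonic part of $(a\dt X)^l$.
It is therefore invariant under rotations about $a$.  The trace-free
tensor $H[A]$ must then vanish at the pole $n=a/|a|$, and so must $G$.
But $a\dt n\neq0$ there.  This contradiction shows that $a=0$.

The comparison solution of Section~\ref{S-comp} is now Schwarzschild, for
which $\xi'$ is real.  Hence $\im\xi=M\sin\sigma\,A\,R^{l+1}+O(R^{l+2})$,
and~(\ref{odd}) gives
\begin{equation}
\im(L_+-L_-)=4M\sin\sigma\,\bigl(A-\kappa[A]\bigr)R^{l+1}+O(R^{l+2}).
\end{equation}
Suppose that $\sin\sigma\neq0$.  By~(\ref{master}), either $\kappa[A]-A$
vanishes on $U$, or $k=l$ and it is a constant multiple of $G^{1/2}$.  In
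both cases $(\kappa[A]-A)^2=c^2G$ for some constant $c$.  Multiplying by
$G^2$ produces the polynomial identity~(\ref{noid}), which is excluded
by~(c).  So $\sin\sigma=0$, and we may take $Y=A$.

Finally, suppose that $\im\xi$ is not identically zero.  By analyticity
it has a leading term,
\begin{equation}
\im\xi=MR^{j+1}B(n)+O(R^{j+2}), \qquad B\neq0, \quad j>l .
\end{equation}
The pair $(\gamma,\bar\xi)$ is also a solution, and its tensors are
$\bar N$ and $\bar P$.  Applying~(\ref{close}) and~(\ref{diffP}) to this
pair shows that $B$ is a harmonic of degree $j$, and that
\begin{equation}
\im P=\third\TF\bigl[\partial\partial(r^{2-j}B)\bigr]+O(R^{j+1}), \qquad
\im N=O(R^j).
\end{equation}
The $w_m$ have real coefficients, so
\begin{equation}
\im w_2=3R^{l+j}\,H[A]\dt H[B]+O(R^{l+j+1}), \qquad
\im w_m=O(R^{(m-1)l+j}).
\label{imw}
\end{equation}
It follows that
\begin{equation}
\chi_+=2R^{j-l}\,\frac{H[A]\dt H[B]}{G}+O(R^{j-l+1}).
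\end{equation}
By~(a) the leading coefficient does not vanish identically on $U$.  So
$F\not\equiv0$ and $k=j-l$, and the right-hand side of~(\ref{master})
begins at order $R^{j-l+1}$.

On the other hand, (\ref{imw}) shows that $\im(w_m/w_2)=O(R^j)$ for every
$m\geq3$.  By~(\ref{Lpm}), $L_+-L_-$ is $\xi$ times a series with real
coefficients in $\xi^2$ and these ratios.  The left-hand side
of~(\ref{master}) is therefore $O(R^{j+1})$.  As $l>0$, this is a
contradiction.

We conclude that $\xi$ is real near infinity, so $K$ is hypersurface
orthogonal throughout $\mathcal{M}$.  The Weyl tensor is then purely
electric and $\Sx$ is real.  We saw in Section~\ref{S-harm} that $\Sx$ is
not constant, so we are in case~(ii).  The three cases exclude one
another, since the largest rank of $d\Sx$ is $0$, $1$ and $2$
respectively.  This completes the proof.

\section{Principal null directions and further consequences}

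In this section we keep the hypotheses of the theorem.  The four
principal null directions of a type~I tensor are linearly dependent
exactly when $\Sx$ is real and $0\leq\Sx<1$~\cite{MA,BGJ}.  In case~(iii)
the set on which $\Sx$ is real is nowhere dense.  In case~(ii) the
eigenvalues are real, so $0\leq\Sx\leq1$.  It follows that \textit{the
principal null directions fail to span the tangent space on some open set
if and only if the field is static or Kerr}.  For every other field they
form a basis on a dense open set.

Next, suppose that at each point of an open set some observer sees a
purely electric Weyl tensor.  The observer need not be related to $K$.
Then $I$ and $\Sx$ are real, which rules out case~(iii).  It also rules
out Kerr with $a\neq0$, where $I$ is a real multiple of
$(\varrho+M-ia\cos\theta)^{-6}$.  So \textit{a field which is purely
electric on an open set is static}.

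For an axisymmetric field, Doran and Lasenby~\cite{DL} describe the Weyl
eigenvalues by two complex scalars $\alpha$ and $\delta$, with $\delta=0$
for type~D.  The index $\Sx$ is a rational function of $\delta/\alpha$.
So unless the field is Kerr or one of Weyl's static solutions,
\textit{the real and imaginary parts of $\delta/\alpha$ are local
coordinates on a dense open subset of the meridional plane}.

The argument also covers a NUT charge.  This is introduced by replacing
$\xi$ with $e^{i\vartheta}\xi$, where $\sin\vartheta\neq0$.  The tensors
$N$ and $P$ are unchanged, and if $P\not\equiv0$ the derivation
of~(\ref{relp}) and~(\ref{relm}) in Section~\ref{S-rel} is unaffected.
But now $\im(L_+-L_-)=4MR\sin\vartheta+O(R^2)$, whereas
$F(z_+)-F(z_-)=O(R^2)$.  So \textit{with a NUT charge, $\re\Sx$ and
$\im\Sx$ are independent near infinity for every solution except
Kerr--NUT}.

\section{Conclusions}

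We have classified the stationary, asymptotically flat vacuum fields of
non-zero mass by the rank of their speciality index.  Rank zero gives the
Kerr solution, rank one gives the remaining static solutions, and all
other fields have rank two.  For a non-static field, then, any one real
relation on the eigenvalue ratios has the same force as the full type~D
condition, and axisymmetry comes out as a consequence.

The static alternative plainly cannot be removed, and neither can the two
main hypotheses.  Without stationarity, any vacuum metric with a
hypersurface-orthogonal axial Killing vector has real $\Sx$, since the
reflection in the axial angle conjugates $I$ and $J$.  This class
includes non-rotating gravitational waves.  Without asymptotic flatness,
any stationary cylindrical solution has an index which depends on only
one coordinate.

We have not treated ends of zero mass, where the leading curvature need
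not be of type~D and the expansion~(\ref{defW}) does not apply.  Nor have
we treated the Einstein--Maxwell equations.  These have a similar
conjugation symmetry, so it is natural to ask whether the same method
singles out the Kerr--Newman solution.

\end{document}
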